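\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\loc}{\mathrm{loc}}

\title[Self-Improvement by Hole-Filling at the Diagonal]{Self-Improvement for Nonlocal Double Phase Equations by Hole-Filling at the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Scott and Mengesha that bounded weak solutions to nonlocal double phase equations gain both integrability and differentiability. The equation is tested with the difference between the solution and its mollification. This bounds the energy in a strip around the diagonal by a weighted energy outside the strip, and hole-filling then shows that the energy in the strip decays like a power of its width. No reverse H\"older inequality, Gehring lemma or commutator estimate is used. The proof covers all $p>1$ and data in $L^m_{\loc}$ for any $m>1$.
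\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Sobolev regularity of weak solutions to
\begin{equation}\label{eq:Main}
\cL u(x)=f(x)\,,\qquad x\in\R^n\,,
\end{equation}
where $\cL$ is the nonlocal \textit{double phase} operator
\[
\cL u(x):=\mathrm{P.V.}\int_{\R^n}\left(\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^{q-2}}{|x-y|^{n+tq}}\right)(u(x)-u(y))\dd y\,.
\]
Here $n\ge1$ and $s,t\in(0,1)$. The first term is the fractional $p$-Laplacian, and the second is active only where the modulating coefficient $a$ is positive.

Local operators of this kind go back to Zhikov \cite{Zhikov}. They belong to the class with $(p,q)$-growth studied by Marcellini \cite{Marcellini}, and their regularity theory was developed by Colombo and Mingione \cite{CM1,CM2}. De Filippis and Palatucci \cite{DP} introduced the nonlocal version and proved that bounded viscosity solutions are H\"older continuous. Scott and Mengesha \cite{SM} then showed that bounded weak solutions in $W^{s,p}(\R^n)$ lie locally in a Sobolev space in which both exponents are larger. Our purpose is to give a simple proof of their theorem.

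Self-improvement for nonlocal equations with measurable kernels has been approached in three main ways. Following a higher integrability result of Bass and Ren \cite{BR}, Kuusi, Mingione and Sire \cite{KMS} discovered the gain in differentiability and proved it for $p=2$ by a fractional Gehring lemma. This rests on Calder\'on--Zygmund decompositions and level set estimates in $\R^{2n}$. It is the method of \cite{SM} and its companion note \cite{SMnote}, and of the extension to local solutions by Byun, Kim and Kumar \cite{BKK}. Schikorra \cite{Schikorra} used instead a nonlinear commutator estimate, based on Littlewood--Paley theory. Lee and Song \cite{LS} recently extended that approach to all $p>1$, adding an approximation argument that removes an \textit{a priori} regularity assumption. Finally, Auscher, Bortz, Egert and Saari \cite{ABES} gave a short proof for linear operators by complex interpolation and Shneiberg's theorem; see also \cite{MS}. The proof below uses none of these results or tools.

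We assume that $a$ is measurable and that
\begin{equation}\label{A1}
0\le a(x,y)\le M\,,\tag{A1}
\end{equation}
that the exponents satisfy
\begin{equation}\label{A2}
1<p\le q<\infty\,,\qquad tq\le sp\,,\tag{A2}
\end{equation}
and that
\begin{equation}\label{A3}
f\in L^m_{\loc}(\R^n)\quad\text{for some }m>1\,.\tag{A3}
\end{equation}
To shorten formulas we write, for a function $v$ on $\R^n$,
\[
Dv=Dv(x,y):=v(x)-v(y)\,,\qquad \rho=\rho(x,y):=|x-y|\,.
\]
The weak formulation of \eqref{eq:Main} is
\begin{equation}\label{eq:Weak}
\cE(u,\varphi):=\iint_{\R^{2n}}\left(\frac{|Du|^{p-2}Du}{\rho^{n+sp}}+a\,\frac{|Du|^{q-2}Du}{\rho^{n+tq}}\right)D\varphi\dd x\dd y=\int_{\R^n}f\varphi\dd x\,.
\end{equation}

\begin{definition}
We call $u\in W^{s,p}(\R^n)\cap L^\infty(\R^n)$ a \textit{bounded weak solution} to \eqref{eq:Main} if \eqref{eq:Weak} holds for every $\varphi\in C_c^\infty(\R^n)$.
\end{definition}

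The main theorem is a statement about the energy density
\[
P(x,y,u):=\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\,.
\]

\begin{theorem}\label{thm:Main}
Assume \eqref{A1}--\eqref{A3}, and let $u$ be a bounded weak solution to \eqref{eq:Main}. There is $\varepsilon_0\in(0,1)$, depending only on $n,p,q,s,M,m$ and $\|u\|_{L^\infty(\R^n)}$, such that
\[
P(\cdot,\cdot,u)\in L^{1+\tau}_{\loc}(\R^{2n})\qquad\text{for every }\tau\in(0,\varepsilon_0)\,.
\]
Moreover $u\in W^{s+\varepsilon_1,p+\varepsilon_2}_{\loc}(\R^n)$ for some $\varepsilon_1\in(0,1-s)$ and $\varepsilon_2>0$ with the same dependence. If $(s+\varepsilon_1)(p+\varepsilon_2)>n$, then $u$ is locally H\"older continuous.
\end{theorem}

\begin{remark}
Let a prime denote the H\"older conjugate, and for $sp<n$ put $p^*:=np/(n-sp)$ and $p_*:=(p^*)'$. The main result of Scott and Mengesha \cite[Theorem 1.2]{SM} is the case $m=p_*+\delta_0$, $\delta_0>0$, of Theorem \ref{thm:Main}, under the further assumptions
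\[
n\ge2\,,\quad p\ge2\,,\quad sp<n\,,\quad \frac{tq}{sp}\ge\frac1{p'}\,,\quad a(x,y)=a(y,x)\,,\quad \cE(u,u)<\infty\,.
\]
These play no role here. The third and fourth were already removed in \cite{BKK}, and single phase equations with $p<2$ are treated in \cite{LS}.
\end{remark}

\subsection{Strategy of Proof}

Boundedness allows two reductions. First, on $\{\rho<1\}$ the second phase is a bounded multiple of the first, while the region $\{\rho\ge1\}$ only adds a bounded function to the data. Second, locally $P^{1+\tau}\le C|Du|^p\rho^{-(n+sp)(1+\tau)}$, so a gain in differentiability alone implies the gain in integrability. Theorem \ref{thm:Main} is thereby reduced to the case $\ell=\infty$ of the following result.

\begin{theorem}[Higher Differentiability]\label{thm:Diff}
Let $0<s<1$ and $1<p\le m'<\ell\le\infty$. Let $K$ be measurable with $1\le K\le\Lambda$ on $\{\rho<1\}$, and let $g\in L^m_{\loc}(\R^n)$. Suppose that $u\in W^{s,p}(\R^n)\cap L^\ell(\R^n)$ satisfies
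\begin{equation}\label{eq:Reduced}
\iint_{\{\rho<1\}}K\,\frac{|Du|^{p-2}Du\,D\varphi}{\rho^{n+sp}}\dd x\dd y=\int_{\R^n}g\varphi\dd x
\end{equation}
for all $\varphi\in C_c^\infty(\R^n)$. Then there is $\gamma=\gamma(n,p,s,\Lambda,m,\ell)\in(0,1)$ such that
\begin{equation}\label{eq:Gain}
\int_B\int_B\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp+\beta}}\dd x\dd y<\infty\qquad\text{for every ball $B$ and every }\beta\in(0,\gamma)\,.
\end{equation}
\end{theorem}

To prove it we test \eqref{eq:Reduced} with $\eta(u-u_r)$, where $\eta$ is a fixed cutoff function and $u_r$ is a mollification of $u$ at scale $r$. Below that scale $u-u_r$ has nearly the same increments as $u$, so the test produces the energy of $u$ in the strip $\{\rho<r\}$. We choose the mollifier to be supported in an \textit{annulus}. Then both $u-u_r$ and the short increments of $u_r$ are controlled by increments of $u$ of length at least $r$, that is, by energy outside the strip. Consequently a weighted energy of the strip drops by a fixed factor, up to a small error, each time $r$ is halved. This gives \eqref{eq:Gain}.

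Several ingredients have precedents. Boundedness is used to dominate the second phase by the first in \cite{CM2,SM}, and absorbing a nonlinearity into a measurable coefficient is a standard device; see for instance \cite[Section 3]{LS}. The iteration is Widman's hole-filling \cite{Widman}, with strips in place of balls. The closest argument we know is due to De Filippis, Kristensen, Mingione and Strong \cite[Lemma 4.1]{DKMS}. In work on local quasiconvex integrals, they average a Carleson-type inequality over the centers of balls, bound the oscillation at all scales below $r$ by that at scale $4r$, and deduce fractional differentiability. Our test function can also be viewed as a single-scale substitute for the small power of the Laplacian that is applied to test functions in \cite{Schikorra}. What we add is the inequality on strips, Theorem \ref{thm:Cacc}, obtained directly from the equation.

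\subsection{Consequences and Generalizations}

Since $K$ is only required to be measurable, we also recover the results for rough kernels in \cite[Theorems 1.5 and 1.6]{SM}. Consider
\begin{equation}\label{eq:General}
\iint_{\R^{2n}}\big(K_{sp}\,\phi_p(Du)+a\,K_{tq}\,\phi_q(Du)\big)D\varphi\dd x\dd y=\int_{\R^n}f\varphi\dd x\,,\qquad\varphi\in C_c^\infty(\R^n)\,,
\end{equation}
where the kernels $K_{sp},K_{tq}$ are measurable, the functions $\phi_p,\phi_q:\R\to\R$ are Borel, and for some $N\ge1$
\[
K_{sp}\,\rho^{n+sp},\ K_{tq}\,\rho^{n+tq}\in[N^{-1},N]\,,\qquad \phi_j(z)z\ge|z|^j\,,\quad|\phi_j(z)|\le N|z|^{j-1}\quad(j=p,q)\,.
\]

\begin{theorem}\label{thm:General}
Assume \eqref{A1}--\eqref{A3}, and let $u\in W^{s,p}(\R^n)$ satisfy \eqref{eq:General}.
\begin{enumerate}
\item[(i)] If $u\in L^\infty(\R^n)$, then the conclusions of Theorem \ref{thm:Main} hold, with exponents that depend also on $N$.
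\item[(ii)] If $a\equiv0$, $sp<n$ and $m>p_*$, then, whether or not $u$ is bounded, $u\in W^{s+\delta,p+\delta}_{\loc}(\R^n)$ for all $\delta\in(0,\varepsilon_0)$, where $\varepsilon_0=\varepsilon_0(n,p,s,N,m)>0$.
\end{enumerate}
\end{theorem}

The energy density of \eqref{eq:General} lies between $N^{-1}P$ and $N^2P$, so (i) applies to it as well. We do not reprove the auxiliary results of \cite{SM}, namely the Gehring lemma for general Sobolev functions and the scale-invariant inequalities for dual pairs.

Section \ref{sec:Prelim} contains the reduction to \eqref{eq:Reduced} and describes the test functions. The inequality on strips is proved in Section \ref{sec:Cacc}. In Section \ref{sec:Hole} we iterate it and deduce the three theorems.

\section{Preliminaries}\label{sec:Prelim}

Constants denoted by $c,c',c_0$ depend only on $n,p,s$ and $\Lambda$. Constants denoted by $C$ may depend on all the fixed objects, including the solution, the data and the cutoff function, but never on the scale $r$. Only constants of the first kind affect the exponents in our theorems. We write $\|\cdot\|_j$ for the norm of $L^j(\R^n)$, and set
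\[
\mathrm{d}\mu:=\frac{\mathrm{d}x\dd y}{\rho^{n+sp}}\,,\qquad [v]:=\left(\int_{\R^{2n}}|Dv|^p\dd\mu\right)^{1/p}.
\]
Thus $W^{s,p}(\R^n)=\{v\in L^p(\R^n):[v]<\infty\}$. This space is preserved by mollification and by multiplication with functions in $C_c^\infty(\R^n)$, and the mollifications of $v\in W^{s,p}(\R^n)$ converge to $v$ in norm. The expression $|z|^{p-2}z$ is understood to be $0$ at $z=0$.

We record three classical embeddings; see \cite[Theorems 8.2 and 6.5]{DNPV} and \cite[Theorems 6.2.4 and 6.5.1]{BL}. The first gives the last sentence of Theorem \ref{thm:Main}. The other two are needed only for Theorem \ref{thm:General}(ii).

\begin{theorem}[Embeddings]\label{thm:Emb}
Let $s_0,s_1\in(0,1)$ and $1<p_0\le p_1<\infty$.
\begin{enumerate}
\item[(a)] If $s_0p_0>n$, then $W^{s_0,p_0}_{\loc}(\R^n)\subset C^{0,s_0-n/p_0}_{\loc}(\R^n)$.
\item[(b)] If $s_0p_0<n$, then $W^{s_0,p_0}(\R^n)\subset L^{np_0/(n-s_0p_0)}(\R^n)$.
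\item[(c)] If $s_0-n/p_0\ge s_1-n/p_1$, then $W^{s_0,p_0}_{\loc}(\R^n)\subset W^{s_1,p_1}_{\loc}(\R^n)$.
\end{enumerate}
\end{theorem}

\subsection{Reduction to a Single Phase}

Given a bounded weak solution $u$, define
\[
K:=1+a\,|Du|^{q-p}\rho^{sp-tq}\,,\qquad\Lambda:=1+M(2\|u\|_\infty)^{q-p}\,,
\]
with the convention $0^0=1$. By \eqref{A1} and \eqref{A2},
\begin{equation}\label{eq:K}
1\le K\le\Lambda\max\{1,\rho\}^{sp-tq}\qquad\text{a.e. in }\R^{2n}\,.
\end{equation}

\begin{lemma}\label{lem:Reduction}
With this $K$, the function $u$ satisfies \eqref{eq:Reduced} for all $\varphi\in C_c^\infty(\R^n)$, where $g=f-b$ for some $b\in L^\infty(\R^n)$.
\end{lemma}

\begin{proof}
The integrand of $\cE(u,\varphi)$ is $A\,D\varphi$, where $A:=K|Du|^{p-2}Du\,\rho^{-n-sp}$. It is integrable on $\{\rho<1\}$ by \eqref{eq:K} and H\"older's inequality. On $\{\rho\ge1\}$, \eqref{eq:K} gives $|A|\le\Lambda(2\|u\|_\infty)^{p-1}\rho^{-n-tq}$. Hence
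\begin{equation}\label{eq:b}
b(x):=\int_{\{y\,:\,|x-y|\ge1\}}\big(A(x,y)-A(y,x)\big)\dd y
\end{equation}
is bounded, and $\iint_{\{\rho\ge1\}}A\,D\varphi\dd x\dd y=\int_{\R^n}b\varphi\dd x$ by Fubini's theorem.
\end{proof}

\subsection{Admissible Test Functions}\label{sec:Test}

In the setting of Theorem \ref{thm:Diff}, equation \eqref{eq:Reduced} holds for every compactly supported $\varphi\in W^{s,p}(\R^n)\cap L^{m'}(\R^n)$. Indeed, for $\varphi$ supported in a ball $B$ its two sides are bounded by $\Lambda[u]^{p-1}[\varphi]$ and $\|g\|_{L^m(B)}\|\varphi\|_{m'}$, so we may mollify $\varphi$ and pass to the limit.

Fix a nonnegative $\psi\in C_c^\infty(\{2<|z|<3\})$ with $\int\psi\dd z=1$, depending only on $n$. For $r>0$ put $\psi_r(z):=r^{-n}\psi(z/r)$ and
\[
u_r:=\psi_r*u\,,\qquad \omega_r(x):=\left(\int_{\{z\,:\,r\le|x-z|\le4r\}}\frac{|u(x)-u(z)|^p}{|x-z|^{n+sp}}\dd z\right)^{1/p}.
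\]

\begin{lemma}\label{lem:Moll}
Let $u\in W^{s,p}(\R^n)$. For a.e.\ $x$ and every $y$ with $|x-y|<r$,
\[
|u(x)-u_r(x)|\le c\,r^s\omega_r(x)\,,\qquad |u_r(x)-u_r(y)|\le c\,r^{s-1}|x-y|\,\omega_r(x)\,.
\]
\end{lemma}

\begin{proof}
Since $\psi_r$ has integral one,
\begin{align*}
u(x)-u_r(x)&=\int_{\R^n}\psi_r(x-z)\,(u(x)-u(z))\dd z\,,\\
u_r(y)-u_r(x)&=\int_{\R^n}\big(\psi_r(x-z)-\psi_r(y-z)\big)(u(x)-u(z))\dd z\,.
\end{align*}
The two kernels vanish unless $r\le|x-z|\le4r$, and they are bounded by $cr^{-n}$ and $cr^{-n-1}|x-y|$ respectively. It remains to note that, by H\"older's inequality,
\[
r^{-n}\int_{\{z\,:\,r\le|x-z|\le4r\}}|u(x)-u(z)|\dd z\le c\,r^s\omega_r(x)\,.\qedhere
\]
\end{proof}

\section{The Caccioppoli Inequality on Strips}\label{sec:Cacc}

Let $u$ be as in Theorem \ref{thm:Diff}, and fix $\eta\in C_c^\infty(\R^n)$ with $0\le\eta\le1$. The measure
\[
\mathrm{d}\lambda:=\eta(x)\,|Du|^p\dd\mu
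\]
on $\R^{2n}$ has total mass at most $[u]^p$. Define the energy in the strip of width $r$, and its tail, by
\[
E(r):=\lambda(\{\rho<r\})\,,\qquad T(r):=\int_{\{\rho\ge r\}}\Big(\frac r\rho\Big)^s\dd\lambda\,.
\]
Since $p\le m'<\ell$, there is $\alpha\in(0,1]$ with $\frac1{m'}=\frac\alpha p+\frac{1-\alpha}\ell$. For $\ell=\infty$ it is $\alpha=p/m'$.

\begin{theorem}\label{thm:Cacc}
There are constants $c_0=c_0(n,p,s,\Lambda)>0$ and $C$ such that
\begin{equation}\label{eq:Cacc}
E(r)\le c_0\,T(r)+Cr^{s\alpha}\qquad\text{for all }r\in(0,1]\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $w:=u-u_r$ and $\varphi:=\eta w$. As $u\in L^p\cap L^\ell\subset L^{m'}$, Section \ref{sec:Test} shows that $\varphi$ is admissible in \eqref{eq:Reduced}. On $\{\rho<r\}$ we write
\[
D\varphi=\eta(x)\,Du-\eta(x)\,Du_r+w(y)\,D\eta\,.
\]
Because $K\ge1$, the first term contributes at least $E(r)$ to the left-hand side of \eqref{eq:Reduced}. In all other terms we use $K\le\Lambda$. On $\{r\le\rho<1\}$ we also use $|D\varphi|\le|\varphi(x)|+|\varphi(y)|$ and the symmetry of $|Du|^{p-1}\dd\mu$ in $x$ and $y$. The result is
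\begin{equation}\label{eq:Split}
E(r)\le\Lambda(\rI_1+2\rI_2+\rI_3)+\rI_4\,,
\end{equation}
where
\begin{align*}
\rI_1&:=\int_{\{\rho<r\}}\eta(x)\,|Du|^{p-1}|Du_r|\dd\mu\,,&
\rI_2&:=\int_{\{\rho\ge r\}}\eta(x)\,|Du|^{p-1}|w(x)|\dd\mu\,,\\
\rI_3&:=\int_{\{\rho<r\}}|Du|^{p-1}|w(y)|\,|D\eta|\dd\mu\,,&
\rI_4&:=\int_{\R^n}\eta\,|g|\,|w|\dd x\,.
\end{align*}

\noindent\textbf{Estimate of $\rI_1$ and $\rI_2$.}
Put $U:=|Du|/\rho^s$, so that $\mathrm{d}\lambda=\eta(x)U^p\rho^{-n}\dd x\dd y$, and let
\[
\kappa(\sigma):=\begin{cases}\sigma^{1-s}\,,&0<\sigma<1\,,\\ \sigma^{-s}\,,&\sigma\ge1\,.\end{cases}
\]
By Lemma \ref{lem:Moll}, both $|Du_r|/\rho^s$ on $\{\rho<r\}$ and $|w(x)|/\rho^s$ on $\{\rho\ge r\}$ are at most $c\,\kappa(\rho/r)\,\omega_r(x)$. Therefore, by Young's inequality,
\begin{align*}
\Lambda(\rI_1+2\rI_2)&\le c\iint_{\R^{2n}}\eta(x)\,\kappa(\rho/r)\,U^{p-1}\omega_r(x)\,\frac{\mathrm{d}x\dd y}{\rho^n}\\
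&\le\frac12\int_{\R^{2n}}\kappa(\rho/r)\dd\lambda+c'\int_{\R^n}\eta(x)\,\omega_r(x)^p\left(\int_{\R^n}\kappa(\rho/r)\,\frac{\mathrm{d}y}{\rho^n}\right)\mathrm{d}x\,.
\end{align*}
The first integral in the last line is at most $E(r)+T(r)$. For the second, polar coordinates and the definition of $\omega_r$ give
\[
\int_{\R^n}\kappa(\rho/r)\,\frac{\mathrm{d}y}{\rho^n}=|\mathbb{S}^{n-1}|\Big(\frac1{1-s}+\frac1s\Big)\,,\qquad
\int_{\R^n}\eta\,\omega_r^p\dd x=\lambda(\{r\le\rho\le4r\})\le4^s\,T(r)\,.
\]
Hence
\begin{equation}\label{eq:I12}
\Lambda(\rI_1+2\rI_2)\le\tfrac12E(r)+c\,T(r)\,.
\end{equation}

\noindent\textbf{Estimate of $\rI_3$ and $\rI_4$.}
Lemma \ref{lem:Moll} gives $\|w\|_p\le cr^s\|\omega_r\|_p\le cr^s[u]$, and clearly $\|w\|_\ell\le2\|u\|_\ell$. By H\"older's inequality and $|D\eta|\le\|\nabla\eta\|_\infty\,\rho$,
\begin{align}
\rI_3&\le\|\nabla\eta\|_\infty[u]^{p-1}\left(\iint_{\{\rho<r\}}|w(y)|^p\rho^{(1-s)p-n}\dd x\dd y\right)^{1/p}\le Cr^{1-s}\|w\|_p\le Cr\,,\label{eq:I3}\\
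\rI_4&\le\|\eta g\|_m\|w\|_{m'}\le\|\eta g\|_m\|w\|_p^\alpha\|w\|_\ell^{1-\alpha}\le Cr^{s\alpha}\,.\label{eq:I4}
\end{align}

Insert \eqref{eq:I12}--\eqref{eq:I4} in \eqref{eq:Split}. Since $E(r)$ is finite we may absorb $\frac12E(r)$ on the left, and since $r\le r^{s\alpha}$ we obtain \eqref{eq:Cacc}.
\end{proof}

\section{Hole-Filling}\label{sec:Hole}

\begin{proof}[Proof of Theorem \ref{thm:Diff}]
Given a ball $B$, choose the cutoff function in Section \ref{sec:Cacc} with $\eta=1$ on $B$, and set
\[
\Phi(r):=E(r)+T(r)=\int_{\R^{2n}}\min\{1,(r/\rho)^s\}\dd\lambda\,.
\]
When $r$ is halved, the integrand is multiplied by $2^{-s}$ on $\{\rho\ge r\}$ and does not increase elsewhere. Thus
\[
\Phi(r/2)\le\Phi(r)-(1-2^{-s})\,T(r)\,.
\]
Adding $T(r)$ to both sides of \eqref{eq:Cacc} gives $(1+c_0)T(r)\ge\Phi(r)-Cr^{s\alpha}$. It follows that, for $0<r\le1$,
\[
\Phi(r/2)\le\theta\,\Phi(r)+Cr^{s\alpha}\,,\qquad\theta:=1-\frac{1-2^{-s}}{1+c_0}\in(0,1)\,.
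\]
Define
\[
\gamma:=\min\{s\alpha,\ \log_2(1/\theta)\}\in(0,1)\,.
\]
This number depends only on $n,p,s,\Lambda,m,\ell$, and in particular not on $B$. The sequence $\Phi_k:=2^{k\gamma}\Phi(2^{-k})$ satisfies $\Phi_0\le[u]^p$ and $\Phi_{k+1}\le\Phi_k+2C$. Therefore
\[
E(2^{-k})\le\Phi(2^{-k})\le C(k+1)\,2^{-k\gamma}\,,\qquad k=0,1,2,\dots
\]
Let $0<\beta<\gamma$. Splitting into the sets $\{\rho\ge1\}$ and $\{2^{-k-1}\le\rho<2^{-k}\}$, we see that the integral in \eqref{eq:Gain} is at most
\[
\int_{\R^{2n}}\rho^{-\beta}\dd\lambda\le[u]^p+\sum_{k=0}^\infty2^{(k+1)\beta}E(2^{-k})\le[u]^p+C\sum_{k=0}^\infty(k+1)\,2^{-k(\gamma-\beta)}<\infty\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Replacing $m$ by $\min\{m,p'\}$, we may assume that $p\le m'<\infty$. By \eqref{eq:K} and Lemma \ref{lem:Reduction}, Theorem \ref{thm:Diff} applies with $\ell=\infty$. The resulting $\gamma$ depends only on $n,p,q,s,M,m$ and $\|u\|_\infty$. Set
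\[
\varepsilon_0:=\frac{\gamma}{n+sp}\in(0,1)\,.
\]
Let $B$ be any ball and let $0<\tau<\varepsilon_0$. We have $P=K|Du|^p\rho^{-n-sp}$, and both $K$ and $Du$ are bounded on $B\times B$. Hence
\[
P^{1+\tau}\le C\,\frac{|Du|^p}{\rho^{\,n+sp+\tau(n+sp)}}\qquad\text{a.e. in }B\times B\,.
\]
The right-hand side is integrable by \eqref{eq:Gain}, because $\tau(n+sp)<\gamma$. Every compact subset of $\R^{2n}$ lies in some $B\times B$, so $P\in L^{1+\tau}_{\loc}(\R^{2n})$.

Next choose $\varepsilon_1\in(0,1-s)$ and $\varepsilon_2>0$ so small that $\beta:=(s+\varepsilon_1)(p+\varepsilon_2)-sp<\gamma$. Then
\[
\frac{|Du|^{p+\varepsilon_2}}{\rho^{\,n+(s+\varepsilon_1)(p+\varepsilon_2)}}\le(2\|u\|_\infty)^{\varepsilon_2}\,\frac{|Du|^p}{\rho^{\,n+sp+\beta}}\,.
\]
Since $u$ is bounded, \eqref{eq:Gain} shows that $u\in W^{s+\varepsilon_1,p+\varepsilon_2}(B)$ for every ball $B$. The assertion on H\"older continuity follows from Theorem \ref{thm:Emb}(a).
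\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}]
Multiply \eqref{eq:General} by $N$. By the structure conditions, the integrand on the left becomes $\widetilde K|Du|^{p-2}Du\,D\varphi\,\rho^{-n-sp}$ for a measurable $\widetilde K$ with $K\le\widetilde K\le N^3K$. Here $K=1+a|Du|^{q-p}\rho^{sp-tq}$ as before, and we set $\widetilde K:=K$ where $Du=0$.

(i) The coefficient $\widetilde K$ satisfies \eqref{eq:K} with $N^3\Lambda$ in place of $\Lambda$. This is the only property of the coefficient used in the proof of Lemma \ref{lem:Reduction}. So \eqref{eq:Reduced} holds with $\widetilde K$ and $g=Nf-b$ for a bounded $b$, and the proof of Theorem \ref{thm:Main} applies unchanged.

(ii) Now $1\le\widetilde K\le N^3$ on all of $\R^{2n}$, and we take $\Lambda=N^3$. Define $b$ by \eqref{eq:b}, with $\widetilde K$ in place of $K$. H\"older's inequality gives
\[
|b(x)|\le2N^3\int_{\{y\,:\,\rho\ge1\}}\frac{|Du|^{p-1}}{\rho^{n+sp}}\dd y\le c\left(\int_{\R^n}\frac{|Du|^p}{\rho^{n+sp}}\dd y\right)^{1/p'},
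\]
and the right-hand side belongs to $L^{p'}(\R^n)$. Fubini's theorem again yields \eqref{eq:Reduced} with $\widetilde K$ and $g=Nf-b$. After replacing $m$ by $\min\{m,p'\}$ we have $g\in L^m_{\loc}(\R^n)$ and $p\le m'<p^*$. By Theorem \ref{thm:Emb}(b), Theorem \ref{thm:Diff} applies with $\ell=p^*$. Thus $u\in W^{s+\varepsilon,p}_{\loc}(\R^n)$ for $\varepsilon:=\frac12\min\{\gamma/p,1-s\}$. If $0<\delta<\varepsilon_0:=\varepsilon/(n+1)$, then
\[
\delta+\frac np-\frac n{p+\delta}\le(n+1)\delta<\varepsilon\,,
\]
and Theorem \ref{thm:Emb}(c) gives $u\in W^{s+\delta,p+\delta}_{\loc}(\R^n)$.
\end{proof}

\end{document}
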